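\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Infrared finite gauge fixing by unitary transformations\\ in lattice QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gauss' law of lattice QCD on a torus is resolved on the operator level in a
gauge built from angular variables on all length scales. The transformation is
smooth everywhere, has unit Jacobian and leaves only the global colour
constraint. We prove that the Coulomb potential is at most a constant times
$|x-y|$, uniformly in the volume, in the Yang--Mills vacuum at any coupling
and in all states with bounded local moments of the electric field. In axial
and maximal tree gauges it diverges with the volume even for nearest
neighbours. The linear bound is optimal at strong coupling and cannot hold
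configuration by configuration. A smooth gauge with this bound exists if and
only if the gauge group is simply connected.
\end{abstract}

Non--perturbative approximations to QCD are most easily set up after Gauss' law
has been resolved, but their quality depends on the gauge in which this is
done. Following the early work \cite{GJ,CL}, a method of gauge fixing by
unitary transformations was developed in \cite{LNOT,LNT}. Stoll \cite{Stoll}
showed that with angular variables it requires no projection onto physical
states, derived the axial gauge hamiltonian in this way, and raised the question
of an optimal gauge. The axial gauge has two drawbacks. Its Coulomb term is
local in the transverse coordinates and contains the factor
$L\sin^{-2}[(\mu_n-\mu_m)/2]$, where $L$ is the size of the torus and the
$\mu_n$ are the eigenphases of the Polyakov loop. It is therefore singular where
two phases meet, which is the location of the magnetic defects of this gauge
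\cite{Defects}. It also assigns an energy growing like $L$ to a colour singlet
pair of arbitrarily small transverse size, which is the finite volume form of
an old infrared difficulty \cite{Schwinger}.

The second drawback has persisted. The recent axial gauge formulation with fixed
boundary conditions \cite{Yao} again has a kernel of order $L$. Maximal tree
gauges \cite{Creutz,Tree} are free of singularities, but their Coulomb potential
is the distance measured in the tree, which for nearest neighbours grows on
average at least like $\log L$ \cite{AKPW}. In the Coulomb and maximal abelian
gauges \cite{CL,JR} the kernel contains inverse Faddeev--Popov operators. The
potential of the Coulomb gauge bounds the static potential from above
\cite{Zwanziger} and appears linear in simulations \cite{GOZ}, but we know of no
proof that it stays finite as $L\to\infty$. In this letter we construct a gauge
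which has neither drawback, and we determine the limits of any such
construction. We use the lattice regularization, so that all statements can be
proved.

Space is the lattice $(\mathbb Z/L\mathbb Z)^d$ with $d\ge2$, $L\ge3$ and unit
spacing, and $|x-y|$ is the length of a shortest path. The gauge group $G$ is a
compact connected subgroup of U(N) with generators $\tau^a$,
$\tr\tau^a\tau^b=\frac12\delta^{ab}$. Explicit colour factors refer to SU(N),
with $C_F=(N^2-1)/2N$. Constants $C,c>0$ depend only on $G$ and $d$. States are
functions $\Psi(U)$ of the link variables with values in the quark Fock space,
square integrable for the normalized Haar measure. In the $A_0=0$ gauge the
hamiltonian is \cite{KS}
\begin{equation}
H=\frac{g^2}{2}\sum_{l}E_l^aE_l^a+H_1(U,\psi),\qquad
E_l^a=-i\nabla_l^a,\qquad
\nabla_l^af=\frac{d}{ds}f(e^{is\tau^a}U_l)\Big|_{s=0},
\end{equation}
where $H_1$ contains the magnetic and quark terms. The Gauss' law operators
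$G^a(x)$ generate the transformations
\begin{equation}
({\cal G}(\gamma)\Psi)(U)=\Gamma(\gamma)\Psi(U^{\gamma^{-1}}),\qquad
U^\gamma_{xy}=\gamma_xU_{xy}\gamma_y^{-1},
\end{equation}
and annihilate physical states. Here $\Gamma$ rotates the quarks and is generated
by the charge densities $\rho^a(x)$. For matrices $|f|^2=\tr f^\dagger f$, and
$|\nabla f|^2=\sum_l|\nabla_lf|^2=\sum_{l,a}|\nabla^a_lf|^2$. A Wilson line $W$
along a simple path of length $r$ has $|\nabla W|^2=NC_Fr$.

A function $f(U)\in G$ is said to be of type $(x,y)$ if
$f(U^\gamma)=\gamma_xf(U)\gamma_y^{-1}$. We fix a site $o$. By a \emph{gauge} we
mean a family of smooth functions $\Omega_x(U)\in G$ of type $(x,o)$ with
$\Omega_o=1$, that is, a dressing of the quarks \cite{LM}. The condition
$\Omega(U)=1$ has exactly one solution on each orbit of the transformations with
$\gamma_o=1$, so there are no Gribov copies. Wilson lines along a maximal tree are
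an example. Let $Y$ denote the holonomies of the fundamental loops of one such
tree, based at $o$. The frames of that tree, together with $Y$, are coordinates
in which the measure is again a product of Haar measures. Any other gauge differs
from these frames by right factors depending only on $Y$. Hence $(\Omega,Y)$ are
global smooth coordinates with unit Jacobian in every gauge, and
\begin{equation}
(T\Psi)(\Omega,Y)=\Gamma(\Omega)^{-1}\Psi(U)
\end{equation}
is unitary. This is the lattice form of the transformation of \cite{LNT,Stoll}.
It gives
\begin{equation}
(T{\cal G}(\gamma)T^\dagger\Phi)(\Omega,Y)
=\Gamma(\gamma_o)\,\Phi(\gamma^{-1}\Omega\gamma_o,\gamma_o^{-1}Y\gamma_o),
\end{equation}
where $\Gamma(\gamma_o)$ is a global rotation. Thus $TG^a(x)T^\dagger=J^a(x)$ for
$x\ne o$, with $J^a(x)$ the angular momentum generating left translations of
$\Omega_x$. Physical states are the global colour singlets which do not depend on
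$\Omega$. Writing $\Omega_x^{-1}\nabla_l^a\Omega_x=ie_l^{ab}(x)\tau^b$, we
obtain from the chain rule
\begin{align}
THT^\dagger&=\frac{g^2}{2}\sum_l\Pi_l^{a\dagger}\Pi_l^a+H_1(U(Y),\psi),
\label{ham}\\
\Pi_l^a&=-i(\nabla_l^aY)\cdot\partial_Y
+\sum_xe_l^{ab}(x)\big[\rho^b(x)+\tilde J^b(x)\big].\nonumber
\end{align}
The operator $\tilde J^b(x)$ is $-i$ times the derivative along
$\Omega_xe^{is\tau^b}$ and vanishes on physical states. All coefficients are
evaluated at the configuration $U(Y)$ with $\Omega=1$. This is allowed because
their dependence on $\Omega$ is a rotation of the summed index $a$. These are
operator identities on the full Hilbert space. Since $H$ is elliptic on a compact
manifold and $T$ preserves smoothness, (\ref{ham}) is essentially self--adjoint
on smooth functions.

The Coulomb interaction is the part of (\ref{ham}) quadratic in $\rho$. Its
strength is measured by the gauge invariant function
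\begin{equation}
D(x,y)=\frac1{2N}\sum_{l,a,b}\big[e_l^{ab}(x)-e_l^{ab}(y)\big]^2
=\frac1N\big|\nabla(\Omega_x\Omega_y^{-1})\big|^2 .
\end{equation}
To see this for SU(N), consider a state $\varphi(Y)|q\rangle$ in which both
factors are normalized singlets. In $|q\rangle$ we have $\av{\rho^b(x)}=0$,
$\av{\rho^b(x)\rho^c(y)}\propto\delta^{bc}$ and $\sum_y\rho^c(y)|q\rangle=0$. The
electric energy therefore exceeds that of $\varphi$ by
\begin{equation}
E_C=-\frac{g^2}{4C_F}\sum_{x,y}\av{q|\rho^a(x)\rho^a(y)|q}\,
\av{D(x,y)}_\varphi .\label{ec}
\end{equation}
For a quark at $x$ and an antiquark at $y$ this is the Coulomb potential
$\frac12g^2\av{D(x,y)}$. A straight Wilson line makes it small for one chosen
pair. The problem is to find one gauge which serves all pairs.

A state enters our estimate through its probability density
$\mu(U)=\|\Psi(U)\|^2$ and the number
\begin{equation}
\kappa(\mu)=\max_{|S|\le m}\int\Big(\sup_{U_S}\mu\Big)\,dU_{S^c}\ \ge1 ,
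\label{kappa}
\end{equation}
where $S$ runs over sets of links. In the strong coupling vacuum $\mu=\kappa=1$.
Sobolev's inequality in the variables $U_S$ gives
$\kappa\le C\max_S\av{(1+\sum_{l\in S}E_l^2)^s}$ for a fixed integer
$s>\frac12m\dim G$. In the appendix we show that in the ground state of the pure
gauge theory $\kappa$ is bounded independently of $L$ for every $g>0$.

\medskip\noindent{\bf Theorem 1.} {\it Let $G$ be simply connected, for instance
$G=SU(N)$. There are numbers $m$ and $K$, depending only on $G$ and $d$, and for
every $L$ a gauge, such that for all sites $x,y$ and all $\mu$}
\begin{equation}
\av{D(x,y)}_\mu\le K\,\kappa(\mu)\,|x-y| .\label{main}
\end{equation}

The idea is the following. A Wilson line of length $2^j$ costs an energy $2^j$. In
a hierarchical tree a fraction $2^{-j}$ of the neighbouring pairs is connected to
$o$ by different lines of this length, so all scales contribute equally. We shall
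spread the change from one line to the next over $2^j$ sites. This lowers the
contribution of scale $j$ to $2^{j}2^{-2\alpha j}$, with $\alpha>\frac12$. The
interpolation proceeds cell by cell as in \cite{Luscher}; dyadic gauges have been
used for other purposes in \cite{Chevyrev}. Its singularities are controlled by
averaging over their position, an idea due to Hardt and Lin \cite{HL}. Here the
average is supplied by the quantum fluctuations of small Wilson loops, which keeps
the construction covariant.

We begin with the angular variables. Let $\cal D$ be the set of Lie algebra
elements $X$ for which all eigenvalues of ${\rm ad}X$ have modulus less than
$2\pi$. For simply connected $G$ the exponential maps $\cal D$ diffeomorphically
onto the complement of the set $\Sigma=\exp\partial\cal D$ \cite[Ch.~V]{BtD}. We
call the inverse $\log V$. Let $r(V)$ be the distance of $V$ from $\Sigma$, and
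$\bar r\le1$ a regularized distance: a class function, smooth off $\Sigma$, with
$cr\le\bar r\le Cr$ and $|\partial^k\bar r|\le Cr^{1-k}$ for $k=1,2$. It is
obtained by averaging the function of \cite[Ch.~VI, Thm.~2]{Stein} over
conjugations and rescaling. Let $\chi$ be a smooth step function equal to $1$ on
$(-\infty,-1]$ and to $0$ on $[1,\infty)$. The axial gauge uses the fractional
powers $\exp(s\log V)$ of the Polyakov loop. We use instead
\begin{equation}
F(\sigma,V)=\exp\big[\chi(\sigma/\bar r(V))\log V\big],\qquad|\sigma|\le3 .
\label{F}
\end{equation}
This function commutes with conjugation of $V$. It equals $V$ for
$\sigma\le-\bar r$ and $1$ for $\sigma\ge\bar r$, so it extends smoothly to all
points except $\{0\}\times\Sigma$, a set of codimension at least four. For
$\zeta=(\sigma,V)$ put $M(\zeta)=(|\sigma|+r(V))^{-1}$, and write $M'=M(\zeta')$.
We show in the appendix that
\begin{equation}
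\begin{gathered}
|dF(\zeta)|\le CM,\qquad |F(\zeta)-F(\zeta')|\le C|\zeta-\zeta'|(M+M'),\\
|dF(\zeta)-dF(\zeta')|\le C|\zeta-\zeta'|(M+M')^2,
\end{gathered}\label{Fest}
\end{equation}
with $dF$ taken in a left invariant frame, and that there is $p\in(3,4)$ with
\begin{equation}
\int dV\,dV'\;M\big(\sigma_0+N^{-1}{\rm Re}\tr V',\,V\big)^p\le C
\qquad\mbox{for all }|\sigma_0|\le2 .\label{Mp}
\end{equation}
We set $\alpha=p/2-1$, so that $\frac12<\alpha<1$.

Next we introduce the scales. Let $b=4d+1$. For $L<4b$ any tree gauge satisfies
(\ref{main}). Otherwise choose $n=2^{J+2}$, $J\ge0$, with $b\le L/n<2b$, and
consider the torus $(\mathbb R/n\mathbb Z)^d$ with the maximum norm. For
$0\le j\le J$ the \emph{nodes} of level $j$ are the points of $2^j\mathbb Z^d$.
The \emph{cells} of level $j$ are the closed cubes and faces, of all dimensions,
of this coarse lattice. A node $v$ of level $j$ is \emph{near} a point $t$ if
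$|t-v|\le2^j$. It is attached to the site $z(v)=\lfloor Lv/n\rfloor$. We add a
level $J+1$ with a single node, which is attached to $o=z(0)$ and is near every
point. All Wilson lines between nodes are taken along shortest paths in the grid
formed by the axis--parallel lines through the sites $z(v)$.

For $1\le i\le4d$ let $P_{v,i}$ be the holonomy, based at $z(v)$, around the
$i\times1$ rectangle in the $(1,2)$ plane with its corner at $z(v)$. We
\emph{mark} the link from $z(v)+i\hat1$ to $z(v)+i\hat1+\hat2$ and give it the
index $i$. Since $i<b$, it lies on no grid line and in no other loop $P_{v',i'}$.
Integration over this link thus makes $P_{v,i}$ Haar distributed and affects
neither the other loops nor the grid.

A \emph{weight} is a function $w(U)\ge1$ for which there is a set $S$ of at most
$m$ marked links with $\int w^p\,dU_S\le C$, whatever the values of the remaining
links. By (\ref{kappa}),
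\begin{equation}
\av{w^p}_\mu\le C\kappa .\label{wp}
\end{equation}
Consider a family $f_t(U)\in G$, each member of which is smooth on an open gauge
invariant set of full measure. We call it \emph{regular at level $j$} if for any
two parameters $t,t'$ there is a weight $w$ such that, almost everywhere and with
$\delta=2^{-j}|t-t'|$,
\begin{equation}
|\nabla f_t|,|\nabla f_{t'}|\le2^{j/2}w,\qquad
|f_t-f_{t'}|\le\delta w,\qquad
|\nabla f_t-\nabla f_{t'}|\le2^{j/2}\delta w^2 .\label{reg}
\end{equation}
It has \emph{order} $i$ if the $f_t$ and the weights involve no marked link of
index greater than $2i$. A grid line of length at most $C2^j$ is regular and of
order $0$. Products and inverses of regular families are regular, the weights
being added. Regularity at level $j+1$ implies regularity at level $j$. A family
which is regular on each of several cells of level $j$ is regular on their union.
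Indeed, for $\delta\ge1$ the last two inequalities follow from the first, and for
$\delta<1$ two cells containing $t$ and $t'$ have a common point within distance
$|t-t'|$ of both. The constants $C$ and $m$ in the definition of a weight grow
under these operations. The number of operations that we shall nest is bounded in
terms of $d$, so they remain independent of $j$ and $L$.

The basic step extends a family from the boundary of a cell $Q$ of level $j$ to
the cell. Let $f_t$, $t\in\partial Q$, be regular, of order $i-1$ and of type
$(z(u),z(v))$, where $1\le i\le2d$ and $|z(u)-z(v)|\le C2^j$. Let $W$ be a grid
line of the same type, $P=P_{u,2i-1}$ and $P'=P_{u,2i}$. If $t_0$ is the centre of
$Q$, the points of the outer half of $Q$ are $t=t_0+(1-s/2)(\hat t-t_0)$ with
$\hat t\in\partial Q$ and $0\le s\le1$. There we define
\begin{equation}
f_t=F(\sigma,f_{\hat t}W^{-1}P)\,F(\sigma,P)^{-1}\,W,\qquad
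\sigma=4s-2+N^{-1}{\rm Re}\tr P' ,\label{ext}
\end{equation}
and in the inner half we put $f_t=W$. At $s=0$ we have $\sigma\le-1$ and recover
$f_{\hat t}$. At $s=1$ we have $\sigma\ge1$ and obtain $W$. The type is preserved.

To check regularity it suffices to take $t,t'$ in the outer half, since otherwise
we can insert a point with $s=1$ on the segment between them. Then
$|s-s'|\le C\delta$ and $|\hat t-\hat t'|\le C|t-t'|$. Hence $\sigma$ and
$V=f_{\hat t}W^{-1}P$ obey (\ref{reg}) with $Cw$, where $w$ is the weight of the
pair $\hat t,\hat t'$. By (\ref{Fest}) and the chain rule, $F(\sigma,V)$ obeys
(\ref{reg}) with $Cw(M+M')$, where $M,M'$ are evaluated at $t,t'$. Neither $w$ nor
$f_{\hat t}W^{-1}$ depends on the marked links of $P$ and $P'$. If we integrate
over these two links first, $V$ and $P'$ are independent and Haar distributed, and
(\ref{Mp}) shows that $Cw(M+M')$ is again a weight. The same argument applies to
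$F(\sigma,P)$. Thus the extension is regular and of order $i$.

With this step we construct transporters $h_{uv}(t)$ of type $(z(u),z(v))$ for all
nodes $u,v$ near $t$ whose levels are equal or adjacent. They will be regular at
the lower of the two levels, on the set of points near both nodes, and will
satisfy
\begin{equation}
h_{uv}(t)h_{vv'}(t)=h_{uv'}(t)\label{flat}
\end{equation}
for any three nodes near $t$ taken from two adjacent levels. Note that all
interior points of a cell $Q$ of level $j$ are near the same nodes of levels $j$
and $j+1$, and that these nodes are near every point of $Q$. We call them the
nodes of $Q$.

We first treat each level separately, by induction on $k=\dim Q$. Pick one node
$u_Q$ of $Q$ of level $j$ and put $h_{u_Qu_Q}=1$. For any other such node $u$, let
$h_{uu_Q}$ be a grid line if $k=0$. If $k\ge1$, then $h_{uu_Q}$ is already known
on $\partial Q$, and we extend it by (\ref{ext}) with $i=k$. Then define
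$h_{uu'}=h_{uu_Q}h_{u'u_Q}^{-1}$. This satisfies (\ref{flat}) on $Q$, and it
reproduces the known values on $\partial Q$ because (\ref{flat}) holds there. The
result has order $d$. To join level $j$ to level $j+1$ we run through the cells of
level $j$ once more and also pick a node $v_Q$ of $Q$ of level $j+1$. For $k=0$ we
let $h_{u_Qv_Q}$ be a grid line, and for $k\ge1$ we extend it from $\partial Q$
with $i=d+k$. Then we put $h_{uv}=h_{vu}^{-1}=h_{uu_Q}h_{u_Qv_Q}h_{v_Qv}$, which
again agrees with the boundary values. Each $h_{uv}$ is regular on every cell of
its domain, and therefore on the whole domain.

We can now define the frames. For a site $x$ let $t=nx/L$, choose a node $v_j$
near $t$ on each level, and let $W_x$ be a Wilson line of bounded length from $x$
to $z(v_0)$. We set
\begin{equation}
\Omega_x=W_x\,h_{v_0v_1}(t)\,h_{v_1v_2}(t)\cdots h_{v_Jv_{J+1}}(t).\label{frame}
\end{equation}
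This is of type $(x,o)$, and by (\ref{flat}) it does not depend on the choice of
$v_1,\dots,v_J$.

Let $y\ne x$ and $t'=ny/L$, so that $|t-t'|\le|x-y|$. Let $j_0$ be the smallest
$j\in\{1,\dots,J\}$ with $2^j\ge|x-y|$, or $J+1$ if there is none. In both cases
$2^{j_0}\le2|x-y|$. On each level $j\ge j_0$ some node is near both $t$ and $t'$,
and we use it for both frames. Then $\Omega_x=A_xB_t$ and $\Omega_y=A_yB_{t'}$,
where $B_t=\phi_{j_0}(t)\cdots\phi_J(t)$ and $\phi_j=h_{v_jv_{j+1}}$. Consequently
\begin{equation}
|\nabla(\Omega_x\Omega_y^{-1})|\le|\nabla A_x|+|\nabla A_y|
+|B_t^{-1}\nabla B_t-B_{t'}^{-1}\nabla B_{t'}| .\label{split}
\end{equation}
By (\ref{reg}) and (\ref{wp}) the first two terms have $L^2(\mu)$ norm at most
$C\sqrt\kappa\sum_{j<j_0}2^{j/2}\le C\sqrt\kappa\,2^{j_0/2}$. For the third, let
$w_j$ be the weight of $\phi_j$ for the pair $t,t'$, and let
$\delta_j=2^{j_0-j}$. From (\ref{reg}),
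\begin{align*}
|\nabla\phi_j(t)-\nabla\phi_j(t')|&\le2^{j/2}\min(2w_j,\delta_jw_j^2)
\le C2^{j/2}\delta_j^\alpha w_j^{1+\alpha},\\
|\phi_j(t)-\phi_j(t')|&\le\min(C,\delta_jw_j)\le C\delta_j^\alpha w_j^\alpha .
\end{align*}
Now $B^{-1}\nabla B$ is the sum over $j$ of $\phi_j^{-1}\nabla\phi_j$, conjugated
by $\phi_{j+1}\cdots\phi_J$. Since $1+\alpha=p/2$ and
$w_jw_k^\alpha\le w_j^{p/2}+w_k^{p/2}$, the third term is at most
\begin{multline*}
C\sum_{j\ge j_0}\Big[|\nabla\phi_j(t)-\nabla\phi_j(t')|
+|\nabla\phi_j(t)|\sum_{k\ge j}|\phi_k(t)-\phi_k(t')|\Big]\\
\le C\sum_{k\ge j\ge j_0}2^{j/2}\delta_k^\alpha\big(w_j^{p/2}+w_k^{p/2}\big).
\end{multline*}
By (\ref{wp}) its $L^2(\mu)$ norm is at most
\begin{equation}
C\sqrt\kappa\sum_{j\ge j_0}2^{j/2}\,2^{\alpha(j_0-j)}\le C\sqrt\kappa\,2^{j_0/2},
\end{equation}
where the sum converges because $\alpha>\frac12$. Squaring (\ref{split}) gives
(\ref{main}) for the frames (\ref{frame}). These are smooth only off a null set.
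In the appendix we make them smooth everywhere, preserving their type and
increasing $\av{D}_\mu$ by at most $\kappa$. Finally we replace $\Omega_x$ by
$\Omega_x\Omega_o^{-1}$, which does not change $D$. This proves Theorem~1.

We turn to the question whether one can do better. For SU(N) the growth with
$|x-y|$ cannot be improved, by the usual strong coupling argument \cite{KS}.
Decompose $\Omega_x\Omega_y^{-1}$ according to the $Z_N$ flux on each link. In
every component the links with non--zero flux connect $x$ to $y$, and on each of
them $E_l^2\ge C_F$. Hence $\av{D(x,y)}\ge C_F|x-y|$ for $\mu=1$ in any gauge. The
following result shows that the hypothesis on $G$ and the expectation value in
(\ref{main}) are needed as well.

\medskip\noindent{\bf Theorem 2.} {\it Let $\mu=1$. In each of the following cases
the maximum of $\Delta(x,y)$ over nearest neighbours is at least $cL$, and its
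mean over nearest neighbours is at least $c\log L$:

(i) any maximal tree gauge, with $\Delta=D$;

(ii) any gauge, if $G$ is not simply connected, with $\Delta=\av D$;

(iii) any gauge, if $G=SU(N)$, with $\Delta=\av{D^{3/2}}$.}

\medskip
The logarithm in (i) is, for $d=2$, the result of \cite{AKPW}. To prove the
theorem we associate with each site $x$ a flow $n_l(x)$, with values in an abelian
group containing an element $a\ne0$, such that
\begin{equation}
\sum_{l\ {\rm out\ of}\ z}n_l(x)-\sum_{l\ {\rm into}\ z}n_l(x)
=a(\delta_{xz}-\delta_{oz}).\label{div}
\end{equation}
Let $\nu(x,y)$ be the number of links with $n_l(x)\ne n_l(y)$. We show in the
appendix that (\ref{div}) implies both lower bounds for $\nu$. It remains to find
flows with $\Delta\ge c\nu$. In case (i) we take the path from $x$ to $o$ in the
tree.

In case (ii) choose a closed one--parameter subgroup $k(s)$ whose class $a$ in
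$\pi_1(G)$ is non--zero. Let $n_l(x)$ be the class of the loop traced by
$\Omega_x$ when $U_l$ is replaced by $k(s)U_l$. By continuity it is independent of
$U$. The gauge transformation $\gamma_z=k(s)$ moves $U$ along a loop which is
homotopic to the sum of the loops of the outgoing links minus those of the
incoming links. As $\Omega_x$ is of type $(x,o)$, this gives (\ref{div}). If
$n_l(x)\ne n_l(y)$, then $f=\Omega_x\Omega_y^{-1}$ traces a non--contractible loop
for every $U$, and such a loop has length at least $c$. The Schwarz inequality and
the invariance of the Haar measure give $\av{|\nabla_lf|^2}\ge c$, and we sum over
$l$.

In case (iii) we let $k$ run over a subgroup SU(2) generating
$\pi_3(SU(N))=\mathbb Z$, and define $n_l(x)\in\mathbb Z$ in the same way. If
$n_l(x)\ne n_l(y)$, the integral of $\tr(f^{-1}df)^3$ over $k$ is a non--zero
multiple of $24\pi^2$ for every $U$, so that $\av{|\nabla_lf|^3}\ge c$. Since
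$\sum_l|\nabla_lf|^3\le(ND)^{3/2}$, the proof is complete.

Together the two theorems show that a smooth gauge with a volume independent
Coulomb potential in the strong coupling vacuum exists precisely for simply
connected groups. There is none for compact QED, where the familiar Coulomb
dressing is not single valued in the link angles. For SU(N), part (iii) shows that
in every gauge $D\ge cL^{2/3}$ for some neighbouring pair and some configuration.
This is a quantitative lattice counterpart of the Gribov--Singer obstruction
\cite{GS}. Theorem~1 says that such configurations can be made rare enough to
leave the energy finite.

The gain for approximations is seen in the simplest trial state, the product of
the pure gauge vacuum and the free Dirac sea. If $\varrho(x,y)$ is the one--body
density matrix of one colour, Wick's theorem turns (\ref{ec}) into
\begin{equation}
E_C=\frac{g^2N}{4}\sum_{x\ne y}|\varrho(x,y)|^2\,\av{D(x,y)} .
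\end{equation}
For free lattice quarks with a gap, $\varrho$ decays exponentially. By
(\ref{main}), $E_C$ is then bounded by a constant times $L^d$, as are the other
contributions to the energy. In every maximal tree gauge, by contrast,
$E_C\ge{\rm const}\cdot L^d\log L$ as soon as $|\varrho|$ is bounded below on
neighbouring sites. The trial state thus has a finite energy density in the new
gauge and in no tree gauge.

All our bounds refer to fixed lattice spacing. The constant $K$ has not been
optimized, and our bound on $\kappa$ in the vacuum grows as $g\to0$, so no
statement about the continuum limit follows. Nor have we estimated $\kappa$ in the
exact ground state with dynamical quarks. It remains open whether the
interpolation can be adapted to weak fields in such a way that the potential is
Coulombic at short distances and still at most linear at long ones.

\appendix
\section{Auxiliary estimates for the gauge fixing}

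We first show that
\begin{equation}
|\partial\log V|\le C/r(V),\qquad|\partial^2\log V|\le C/r(V)^2.\label{log}
\end{equation}
By conjugation we may take $X=\log V$ in the Cartan subalgebra. Write the
eigenvalues of ${\rm ad}X$ on the root spaces as $i\beta(X)$, and put
$\epsilon=2\pi-\max_\beta|\beta(X)|$. Rescaling $X$ to the boundary of $\cal D$
shows that $r\le C\epsilon$. Define $\Theta$ near $0$ by
$\exp(X+Z)=V\exp\Theta(Z)$. Its derivatives at $0$ are bounded uniformly in $X$.
The first derivative $A$ is the identity on the Cartan subalgebra and multiplies
the root space of $\beta$ by $(1-e^{-i\beta(X)})/i\beta(X)$. Thus $A^{-1}$ is
bounded by $C/\epsilon$, and by $C$ except on the roots with $|\beta(X)|>4\pi/3$,
which we call critical. The first two derivatives of $\log$ are $A^{-1}$ and
$-A^{-1}\Theta''(A^{-1}\cdot,A^{-1}\cdot)$. The bilinear map $\Theta''$ commutes
with the maximal torus, so it maps the root spaces of $\beta,\beta'$ into the
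weight space of $\beta+\beta'$. If $\beta$ and $\beta'$ are critical, then
$|(\beta+\beta')(X)|$ is less than $2\pi/3$ or greater than $8\pi/3$, so
$\beta+\beta'$ is not a critical root. At most two of the three factors $A^{-1}$
are therefore large, and (\ref{log}) follows.

In the region $|\sigma|\le\bar r$ we have $1/r\le CM$, and (\ref{log}) gives
$|\partial^kF|\le CM^k$ for $k=1,2$. Outside this region $F$ equals $V$ or $1$, and
the same bounds hold because $M\ge c$. The function $1/M$ is Lipschitz. If
$|\zeta-\zeta'|\le c/M$, then (\ref{Fest}) follows from the mean value theorem. In
the opposite case it follows from $|F|\le C$ and $|dF|\le CM$.

The set $\Sigma$ consists of singular elements. These are contained in finitely
many smooth images of compact manifolds of dimension at most $\dim G-3$
\cite[Ch.~V]{BtD}. Hence
\begin{equation}
{\rm Haar}\{r<\varepsilon\}\le C\varepsilon^3 .\label{vol}
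\end{equation}
The function ${\rm Re}\tr V'$ is analytic and not constant. We can therefore cover
$G$ by finitely many charts, in each of which a directional derivative of some
order $q\ge1$ is bounded away from zero. On an interval, $|u^{(q)}|\ge1$ implies
that $\{|u|<\varepsilon\}$ has measure at most $C_q\varepsilon^{1/q}$ \cite{CCW}.
It follows that the set $|\sigma_0+N^{-1}{\rm Re}\tr V'|<\varepsilon$ has measure
at most $C\varepsilon^\eta$ for some $\eta\in(0,1]$, uniformly in $\sigma_0$.
Together with (\ref{vol}), the set $M>1/\varepsilon$ has measure at most
$C\varepsilon^{3+\eta}$. This gives (\ref{Mp}) for any $p\in(3,3+\eta)$.

To remove the singularities of the frames we modify them on a thin set, as is
customary in the approximation of Sobolev maps \cite{Bethuel}. For each $x$ unfold
(\ref{frame}) into a finite expression in Wilson lines, loops $P_{v,i}$ and
functions $F$. In it replace $F$ everywhere by
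\[
F_\varepsilon(\sigma,V)
=\exp\big[\chi(\sigma/\bar r)\,\chi(3-4\bar r/\varepsilon)\log V\big].
\]
This function equals $1$ for $\bar r\le\varepsilon/2$ and $F$ for
$\bar r\ge\varepsilon$. It is smooth everywhere and commutes with conjugation, so
the new frames are smooth and of type $(x,o)$. Moreover $|dF_\varepsilon|\le C/r$
uniformly in $\varepsilon$, and $r^{-5/2}$ is integrable by (\ref{vol}). The
argument following (\ref{ext}), restricted to the first inequality of (\ref{reg})
and with $5/2$ in place of $p$, gives $\av{D_\varepsilon^{5/4}}_\mu\le C_L\kappa$.
Here $C_L$ may depend on $L$, but not on $\varepsilon$ or $\mu$. We have
$D_\varepsilon=D$ almost everywhere outside the set on which some argument $V$ of
$F$ in the original expressions has $\bar r(V)\le\varepsilon$. Each such argument
is Haar distributed under integration over one marked link, so this set has
$\mu$--measure at most $C_L\kappa\varepsilon^3$. H\"older's inequality gives
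\[
\av{D_\varepsilon}_\mu\le\av D_\mu+C_L\kappa\,\varepsilon^{3/5},
\]
and we choose $\varepsilon$, depending on $L$ but not on $\mu$, with
$C_L\varepsilon^{3/5}\le1$.

Next we bound $\kappa$ in the ground state $\varphi>0$ of the pure gauge theory.
Write $H=H_0+V_l$, where $V_l$ contains the plaquettes adjacent to the link $l$
and $0\le V_l\le C/g^2$. By Trotter's formula we have pointwise
\[
e^{-C/g^2}e^{-H_0}\varphi\le e^{-H}\varphi\le e^{-H_0}\varphi .
\]
On the variable $U_l$ the operator $e^{-H_0}$ acts by the heat kernel of $G$ at
time $g^2/2$, which lies between two positive constants. Since
$e^{-H}\varphi\propto\varphi$, a change of $U_l$ changes $\varphi$ at most by a
factor $R(g)$ independent of $L$. Hence $\kappa\le R(g)^{2m}$.

Finally we derive the bounds on $\nu$ from (\ref{div}). For a link from $x$ to
$y$, subtract from $n(x)-n(y)$ the flow equal to $a$ on that link alone. The
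result is divergence free. Summed over the links of a straight line around the
torus, these flows give $-a$ times the line. One of them therefore has non--zero
flux through each of the $L$ parallel cuts orthogonal to the line. For the
corresponding link $\nu(x,y)\ge L-1$.

For the mean, fix $l$ and divide the sites into classes according to the value of
$n_l(x)$. Let $B_l$ be the union of the classes with at most $L^d/2$ sites. If
$n_l(x)\ne n_l(y)$, then $x$ or $y$ lies in $B_l$. Let $|x-l|$ be the distance
from $x$ to the initial site of $l$. For $1\le r\le L/2$ the support of
$n(x)-n(x+r\hat1)$ contains, by (\ref{div}), a simple path from $x$ to $x+r\hat1$.
Its first $r$ links lie within distance $2r$ of both end points. Letting $x$ vary,
we find at least $rL^d/2$ pairs $(x,l)$ with $x\in B_l$ and $|x-l|\le2r$.
Summation by parts gives
\begin{equation}
\sum_l\sum_{x\in B_l}\frac1{1+|x-l|}\ge cL^d\log L .\label{hardy}
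\end{equation}
On the other hand, a set $B$ of at most $L^d/2$ sites satisfies
\[
\sum_{x\in B}\frac1{1+|x-l|}\le C|B|^{1-1/d}\le C|\partial B| .
\]
The first step uses $d\ge2$. The second is the edge isoperimetric inequality for
the grid \cite{BL}, with $\partial B$ the set of links leaving $B$. Applying this
to each class in $B_l$ and summing over $l$, we bound the left side of
(\ref{hardy}) by $C\sum\nu(x,y)$, the sum running over nearest neighbours. The
mean of $\nu$ is therefore at least $c\log L$.

\end{document}
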